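\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[On data hiding ratios of multipartite systems]{On data hiding ratios\\ of multipartite quantum systems}
\author{Claude}
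\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well a classical bit can be hidden from $K$ parties who share a quantum state and are restricted to local operations and classical communication (LOCC). For local dimension $d$, Lancien and Winter placed the optimal data hiding ratio between $d^{\lfloor K/2\rfloor}$ and $d^{K/2}$, up to factors depending on $K$. This left the case of an odd number of parties open. We show that the order is $d^{K/2}$ for every $K$. More precisely, the ratio equals $d^{K/2}e^{\Theta(K)}$ uniformly in $d$, and $3^{K/2+o(K)}$ for qubits. For three parties we determine the ratio, up to absolute constants, for all local dimensions $a\geq b\geq c$: it is $\min\{a,bc\}+c\sqrt b$. The hiding states for odd $K$ come from a cyclic shift. They are secure against any number of rounds of communication, although separable measurements distinguish them much better.
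\end{abstract}

\maketitle

\section{Introduction}

Information stored in a composite quantum system may be almost inaccessible to observers who hold its parts and can only exchange classical messages. This phenomenon is known as \emph{quantum data hiding} \cite{TDL01,DLT02}. It yields secret sharing schemes that stay secure even when all the participants talk to each other.

The standard example consists of the normalized projectors onto the symmetric and antisymmetric subspaces of $\C^d\otimes\C^d$. These states are orthogonal, but two separated observers can identify them only with a bias of order $1/d$.

Our aim is to find the strongest possible effect of this kind for more than two observers. We use the framework of \cite{MWW09,LPW18}. Let $\cH=\C^{d_1}\otimes\dots\otimes\C^{d_K}$ and $D=d_1\cdots d_K$. For an operator $\Delta$ on $\cH$, put
\[
\norm{\Delta}_{\LOCC}\ =\ \sup_{(E_s)}\ \sum_s|\tr(\Delta E_s)|,
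\]
where $(E_s)$ runs over the measurements that the $K$ parties can implement by local operations and classical communication. If states $\rho_0,\rho_1$ have prior probabilities $p,1-p$ and $\Delta=p\rho_0-(1-p)\rho_1$, the least error probability under LOCC is $\frac12(1-\norm{\Delta}_{\LOCC})$. For unrestricted measurements the same formula holds with the trace norm $\norm{\Delta}_1$. The \emph{data hiding ratio} is
\[
R(d_1,\dots,d_K)\ =\ \max_{\Delta=\Delta^*\neq0}\ \frac{\norm{\Delta}_1}{\norm{\Delta}_{\LOCC}}.
\]
We write $R_K(d)$ when all local dimensions equal $d$.

\medskip
{\bf Previous works.} The case $K=2$ is completely solved. Matthews, Wehner and Winter \cite{MWW09} proved that $R_2(d)$ has order $d$. Lami, Palazuelos and Winter \cite{LPW18} determined $R(a,b)$ within a factor of two, and Li \cite{Li26} recently showed that $R(a,b)=\min\{a,b\}$.

Multipartite schemes were introduced by Eggeling and Werner \cite{EW02}, and their optimal performance was studied by Lancien and Winter \cite{LW13}. The latter proved that $R(d_1,\dots,d_K)\leq 18^{K/2}\sqrt D$ and constructed hiding states by arranging the parties in pairs. Together, these results give
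\begin{equation}\label{eq:LW}
\tfrac12\big(d^{\lfloor K/2\rfloor}-1\big)\ \leq\ R_K(d)\ \leq\ 18^{K/2}\,d^{K/2},
\end{equation}
see \cite[Eq.~(4) and Thm.~9]{LW13}. As they point out, this identifies the order in $d$ when $K$ is even. For odd $K$ one party stays unpaired and the two sides differ by a factor $\sqrt d$. To our knowledge, this gap has remained even for $K=3$. The bounds \eqref{eq:LW} also leave open whether $R_K(d)/d^{K/2}$ really grows exponentially with $K$.

The lower bound in \eqref{eq:LW} is obtained by enlarging LOCC to the class of measurements with positive partial transposes (PPT). The same relaxation is used by Harrow \cite{Har23} and by Akresh, Beckey and Leditzky \cite{ABL26}, who bound the bias for all pairs of multipartite Werner states at once. The optimal threshold schemes of \cite{Opt26} concern another model, in which proper subsets of the parties may also measure jointly.

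\medskip
{\bf Contributions.} Our first result closes the gap in \eqref{eq:LW} and shows that an exponential factor is present in every local dimension.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ such that, for all $K\geq2$ and $d\geq 2$,
\[
\max\Big\{\frac12,\ \gamma\Big(\frac43\Big)^{K/4}\Big\}\,d^{K/2}\ \leq\ R_K(d)\ \leq\ \Big(\frac32\Big)^{(K-1)/2}d^{K/2}.
\]
For qubits the exponential rate of the upper bound is sharp: $R_K(2)\geq\gamma\,3^{K/2}/\sqrt{K\log K}$.
\end{theorem}

In particular, $R_3(d)$ has order $d^{3/2}$. The order $d^{K/2}$ is attained by two explicit orthogonal states with equal priors (Corollary~\ref{cor:states}).

One might now guess that $R$ has order $\sqrt D$ whenever no party is larger than all the others together. This is false. Our second result gives the correct order for all tripartite systems.

\begin{theorem}\label{thm:three}
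For all integers $a\geq b\geq c\geq1$,
\[
\frac14\Big(\min\{a,bc\}+c\sqrt b\Big)\ \leq\ R(a,b,c)\ \leq\ 3600\,\Big(\min\{a,bc\}+c\sqrt b\Big).
\]
\end{theorem}

For instance, $R(d,d,c)$ has order $d+c\sqrt d$ for $c\leq d$. So a third party improves on bipartite hiding only when its dimension exceeds the order $\sqrt d$.

In both theorems the lower bounds hold against arbitrarily many rounds of communication. The upper bounds are achieved by protocols in which each party measures only once.

To prove the lower bounds we work with LOCC directly, since for our tripartite states the separable and PPT relaxations lose a factor of order at least $\sqrt d$ (Example~\ref{ex:sep}). On a product vector, the cyclic shift has expectation $\scp{x_1,x_2}\scp{x_2,x_3}\cdots\scp{x_K,x_1}$. The modulus of this expression extends to a function of $K$ positive operators that is concave in each one separately, and such a function cannot increase on average along a protocol. Separate concavity is a classical tool for interactive processes, see Aumann and Hart \cite{AH86} and Ma and Ishwar \cite{MI13}. For the upper bound in Theorem~\ref{thm:three}, we view the optimal global observable as a tensor with six legs. Two singular value truncations split it into three pieces, and each piece is controlled by a one-way protocol.

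\medskip
Section~\ref{sec:prel} sets up the tools for bounding the LOCC norm. Section~\ref{sec:shift} treats cyclic shifts and settles the case of odd $K$. Section~\ref{sec:K} deals with the dependence on $K$ and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and Section~\ref{sec:open} lists some remaining problems. The Appendix contains a proof of the Khintchine-type inequality that we use.

\section{Preliminaries}\label{sec:prel}

We write $\norm{\cdot}_1$, $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$ for the trace, Hilbert--Schmidt and operator norms, and $|x|$ for the Euclidean norm of a vector. Inner products are conjugate-linear in the first argument. For an operator $V$ we put $\re V=(V+V^*)/2$ and $\im V=(V-V^*)/2i$.

\subsection{LOCC measurements and majorants}

An LOCC protocol is described by a finite rooted tree. At each inner node one party applies a local instrument and announces the outcome. Refining the outcomes can only increase $\sum_s|\tr(\Delta E_s)|$, so we may assume that each outcome has a single Kraus operator.

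We label a node by $(E_1,\dots,E_K)$, where $E_i=L_i^*L_i$ and $L_i$ is the product of the Kraus operators applied so far by party $i$. The root has the label $(I,\dots,I)$. When party $i$ acts, the labels of the children differ from that of the parent only in position $i$, and their $i$th entries add up to $E_i$. The measurement operator of a leaf is $E_1\otimes\dots\otimes E_K$.

We put no bound on the depth of the tree. By continuity, $\norm{\Delta}_{\LOCC}$ does not change if one also allows limits of such measurements, and these include protocols with infinitely many rounds \cite{CLMOW14}.

Let $\Delta$ be an operator on $\cH$, not necessarily Hermitian. A nonnegative function $U(E_1,\dots,E_K)$ of positive semidefinite operators is called a \emph{majorant} of $\Delta$ if
\begin{itemize}
\item it is superadditive in each argument, that is,
\[
U(\dots,E+E',\dots)\ \geq\ U(\dots,E,\dots)+U(\dots,E',\dots);
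\]
\item $|\scp{x,\Delta x}|\leq U(x_1x_1^*,\dots,x_Kx_K^*)$ for every product vector $x=x_1\otimes\dots\otimes x_K$.
\end{itemize}

\begin{lemma}\label{lem:majorant}
If $U$ is a majorant of $\Delta$, then $\norm{\Delta}_{\LOCC}\leq U(I,\dots,I)$.
\end{lemma}

\begin{proof}
Extend the tree below each leaf by splitting $E_1,\dots,E_K$, one after another, into positive operators of rank at most one. This does not decrease $\sum_s|\tr(\Delta E_s)|$. By the second property, the new sum is at most the sum of $U$ over the leaves. By the first property, the value of $U$ at a node is at least the sum of its values at the children. Hence the sum over the leaves is at most the value at the root.
\end{proof}

A majorant of $\Delta$ is also a majorant of $\re\Delta$ and $\im\Delta$. If $\Delta,\Delta'$ act on disjoint sets of parties and have majorants $U,U'$, then $UU'$ is a majorant of $\Delta\otimes\Delta'$.

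\subsection{One-way protocols}

Fix an order of the parties. For an operator $\Delta$ on $\cH$ and an operator $E$ on the first factor, let
\[
\Phi_\Delta(E)\ =\ \tr_1\big((E\otimes I)\Delta\big).
\]
This is an operator on the remaining $K-1$ factors. We define $\norm{\Delta}_\to=\norm{\Delta}_1$ for $K=1$ and, recursively,
\[
\norm{\Delta}_\to\ =\ \sup\Big\{\sum_s\norm{\Phi_\Delta(E_s)}_\to\ :\ E_s\geq0,\ \sum_sE_s=I\Big\}.
\]
For Hermitian $\Delta$ this describes protocols in which the parties measure one after another, the last one in an eigenbasis of the operator that is left. Therefore, for any order of the parties,
\begin{equation}\label{eq:oneway}
\norm{\Delta}_\to\ \leq\ \norm{\Delta}_{\LOCC}\qquad\text{if }\Delta=\Delta^*.
\end{equation}
The next lemma is a form of the usual duality for optimal measurements.

\begin{lemma}\label{lem:omega}
Let $K\geq2$. For every operator $\Delta$ there is $\omega\geq0$ on $\C^{d_1}$ such that $\tr\omega=\norm{\Delta}_\to$ and, for all $x,y\in\C^{d_1}$,
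\begin{equation}\label{eq:omega}
\norm{\Phi_\Delta(xx^*)}_\to\leq\scp{x,\omega x},\qquad
\norm{\Phi_\Delta(xy^*)}_\to\leq2\,|\omega^{1/2}x|\,|\omega^{1/2}y|.
\end{equation}
In particular, if $g,g'$ are standard real Gaussian vectors, then
\begin{equation}\label{eq:gauss}
\E\,\norm{\Phi_\Delta(g'g^*)}_\to\ \leq\ 2\,\norm{\Delta}_\to.
\end{equation}
\end{lemma}

\begin{proof}
For $P\geq0$ let $\nu(P)$ be the supremum of $\sum_s\norm{\Phi_\Delta(E_s)}_\to$ over all decompositions $P=\sum_sE_s$ with $E_s\geq0$. The function $\nu$ is finite, positively homogeneous and superadditive, hence concave. So it has a supergradient $\omega$ at the interior point $I$. Homogeneity gives $\tr\omega=\nu(I)$, and thus $\nu(P)\leq\tr(\omega P)$ for all $P\geq0$. Taking $P=xx^*$ proves the first inequality and shows that $\omega\geq0$.

The polarization identity $xy^*=\frac14\sum_{k=0}^3i^k(x+i^ky)(x+i^ky)^*$ now yields
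\[
\norm{\Phi_\Delta(xy^*)}_\to\ \leq\ \scp{x,\omega x}+\scp{y,\omega y}.
\]
This implies \eqref{eq:gauss}. Replacing $(x,y)$ by $(tx,y/t)$ and optimizing over $t>0$ gives the second inequality in \eqref{eq:omega}.
\end{proof}

\subsection{Flattenings of tensors}

We call the indices of a tensor its \emph{legs}, and we denote by $(T,T')$ the sum of the products of the corresponding entries of $T$ and $T'$. A set $G$ of legs defines a \emph{flattening} of $T$, namely the matrix whose rows are indexed by the legs in $G$ and whose columns are indexed by the legs in the complement $G^c$. We write $\norm{T}_G$ for its operator norm and $\norm{T}_G^*$ for its trace norm. Thus
\[
\norm{T}_G\ =\ \norm{T}_{G^c}\ =\ \max|(T,\alpha\otimes\beta)|,
\]
where $\alpha,\beta$ are unit tensors with legs $G,G^c$. An orthogonal projector that acts only on legs in $G$, or only on legs in $G^c$, does not increase $\norm{T}_G$.

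An operator on $\cH$ is a tensor with one row leg and one column leg for each party. Let $r(G)$ be the product of the dimensions of the row legs in $G$, and let $r'(G)$ be the same product for the column legs.

\begin{lemma}\label{lem:flat}
If $\norm{M}_\infty\leq1$, then $\norm{M}_G^2\leq\min\{r(G),r'(G)\}\cdot\min\{r(G^c),r'(G^c)\}$.
\end{lemma}

\begin{proof}
Up to permutations of rows and columns, the operator $\alpha\otimes\beta$ on $\cH$ is the Kronecker product of an $r(G)\times r'(G)$ matrix and an $r(G^c)\times r'(G^c)$ matrix. So its rank is at most the stated product. Since its Hilbert--Schmidt norm is one, $|(M,\alpha\otimes\beta)|^2\leq\norm{\alpha\otimes\beta}_1^2$ is at most this rank.
\end{proof}

We also need the noncommutative Khintchine inequality for the trace norm. It is due to Lust-Piquard and Pisier \cite{LP91} for $k=1$ and to Haagerup and Pisier \cite{HP93} for several indices. The form stated here is proved in the Appendix.

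\begin{proposition}\label{prop:khintchine}
Let $M,\Delta$ be tensors of the same format, whose legs consist of two groups $L,L'$ and $k$ further legs $1,\dots,k$. Let $\Delta(g)$ be the matrix with rows $L$ and columns $L'$ obtained by contracting these $k$ legs with independent standard real Gaussian vectors $g_1,\dots,g_k$. Then
\[
|(M,\Delta)|\ \leq\ 4\cdot15^{k/2}\ \max_{J\subseteq\{1,\dots,k\}}\norm{M}_{L\cup J}\ \cdot\ \E\,\norm{\Delta(g)}_1.
\]
\end{proposition}

\section{Cyclic shifts and their LOCC norm}\label{sec:shift}

In this section $K\geq2$ and indices are taken modulo $K$. Given linear maps $J_i:\C^{d_{i+1}}\to\C^{d_i}$, define the operator $V$ on $\cH$ by
\[
V(x_1\otimes x_2\otimes\dots\otimes x_K)\ =\ J_1x_2\otimes J_2x_3\otimes\dots\otimes J_Kx_1.
\]

\begin{proposition}\label{prop:shift}
The function
\[
U(E_1,\dots,E_K)\ =\ \prod_{i=1}^K\big(\tr(E_iJ_iE_{i+1}J_i^*)\big)^{1/2}
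\]
is a majorant of $V$. Moreover,
\[
\norm{V}_{\LOCC}\ \leq\ \prod_{i=1}^K\norm{J_i}_2,\qquad\norm{V}_1\ =\ \prod_{i=1}^K\norm{J_i}_1.
\]
\end{proposition}

\begin{proof}
Each trace is nonnegative, and $E_i$ occurs in exactly two of them, linearly in both. As a function of $E_i$, therefore, $U$ is a constant multiple of $\sqrt{\ell(E_i)\ell'(E_i)}$ for two nonnegative linear functionals $\ell,\ell'$. Such a function is superadditive, because $\sqrt{(s+t)(s'+t')}\geq\sqrt{ss'}+\sqrt{tt'}$ for nonnegative numbers. For a product vector $x$ we have
\[
|\scp{x,Vx}|\ =\ \prod_{i=1}^K|\scp{x_i,J_ix_{i+1}}|\ =\ U(x_1x_1^*,\dots,x_Kx_K^*).
\]
So $U$ is a majorant, and Lemma~\ref{lem:majorant} gives the bound on $\norm{V}_{\LOCC}$. Finally, $V$ is the composition of $J_1\otimes\dots\otimes J_K$ with a unitary map, which gives its trace norm.
\end{proof}

\begin{corollary}\label{cor:lower}
For all local dimensions,
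\[
R(d_1,\dots,d_K)\ \geq\ \frac12\prod_{i=1}^K\min\{d_i,d_{i+1}\}^{1/2}.
\]
In particular, $R_K(d)\geq\frac12d^{K/2}$.
\end{corollary}

\begin{proof}
Let $J_i$ be a partial isometry of rank $\min\{d_i,d_{i+1}\}$, and let $n$ be the product of these ranks. Then $\norm{V}_1=n$, so one of $\re V$ and $\im V$ has trace norm at least $n/2$. Both have the majorant $U$, and $U(I,\dots,I)=\sqrt n$.
\end{proof}

When all $d_i=d$ and all $J_i=I$, the operator $V$ is the unitary cyclic shift, which we denote by $S$.

\begin{corollary}\label{cor:states}
Let $K\geq3$ and $d\geq2$. Let $\rho_+$ and $\rho_-$ be the positive and negative parts of $\im S$, normalized to have trace one. These states are orthogonal, and
\[
\norm{\rho_+-\rho_-}_{\LOCC}\ \leq\ 8\,d^{-K/2}.
\]
\end{corollary}

\begin{proof}
Since $\tr S=d$ is real, $\im S$ is traceless and $\rho_+-\rho_-=2\im S/\norm{\im S}_1$. Moreover, $\tr S^2\in\{d,d^2\}$ and $\norm{\im S}_\infty\leq1$, so
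\[
\norm{\im S}_1\ \geq\ \tr(\im S)^2\ =\ \tfrac12\big(d^K-\tr S^2\big)\ \geq\ \tfrac14d^K.
\]
On the other hand, $\norm{\im S}_{\LOCC}\leq d^{K/2}$ by Proposition~\ref{prop:shift}.
\end{proof}

The following example shows that this bound cannot be obtained from the separable or PPT relaxations. It uses twirled product states, which were analyzed in detail in \cite{EW01}.

\begin{example}\label{ex:sep}
Let $K=3$ and $d\geq3$. We consider four triples $(x,y,z)$ of unit vectors. Within each triple, all three squared overlaps are equal.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
triple & $|\scp{x,y}|^2$ & $\scp{x,y}\scp{y,z}\scp{z,x}$ & weight\\ \hline
$e_1,\ \frac{e_1+e_2}{\sqrt2},\ \frac{e_1+ie_2}{\sqrt2}$ & $1/2$ & $(1+i)/4$ & $(d+2)/(2d^2)$\\
$e_1,\ \frac{e_1+e_2}{\sqrt2},\ \frac{e_1-ie_2}{\sqrt2}$ & $1/2$ & $(1-i)/4$ & $(d+2)/(2d^2)$\\
real, coplanar, at angles $2\pi/3$ & $1/4$ & $-1/8$ & $(2d-4)/d^2$\\
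$e_1,\ e_2,\ e_3$ & $0$ & $0$ & $(d-1)(d-2)/d^2$
\end{tabular}
\end{center}
Average each of the four product states over conjugation by $u^{\otimes3}$, with $u$ a Haar unitary, and mix the results with the given weights. The mixture has trace $1$, expectation $1/d$ on each transposition and expectation $1/d^2$ on each $3$-cycle. These are also the values for $I/d^3$. By Schur--Weyl duality the mixture lies in the span of the permutation operators, so it equals $I/d^3$.

Hence the four weighted averages, multiplied by $d^3$, form a measurement $(E_s)$ with fully separable elements. It satisfies
\[
\sum_s|\tr(E_s\im S)|\ =\ \frac{d(d+2)}4,\qquad\text{whereas}\qquad\norm{\im S}_{\LOCC}\ \leq\ d^{3/2}.
\]
\end{example}

\section{The dependence on the number of parties}\label{sec:K}

\subsection{Comparison with the Hilbert--Schmidt norm}

We add one party at a time, as Gurvits and Barnum \cite{GB05} did for balls of separable operators. The induction step is the following inequality.

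\begin{lemma}\label{lem:step}
Let $\Phi$ be a linear map from $d\times d$ complex matrices to a Hilbert space, and let $\omega\geq0$. If $\norm{\Phi(xx^*)}\leq\scp{x,\omega x}$ for all $x\in\C^d$, then
\[
\sum_{i,j=1}^d\norm{\Phi(e_ie_j^*)}^2\ \leq\ \frac32\,(\tr\omega)^2.
\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial, so let $d\geq2$. The left-hand side does not depend on the orthonormal basis. By continuity and scaling, we may assume that $\omega$ is diagonal with entries $w_1\geq\dots\geq w_d>0$ of sum one. Put $q_{ij}=\norm{\Phi(e_ie_j^*)}^2$. Then $q_{ii}\leq w_i^2$.

Let $t_1,\dots,t_d\geq0$ and $x=\sum_j\sqrt{t_j}\,\zeta_je_j$, where the $\zeta_j$ are independent and uniform on the unit circle. The functions $1$ and $\zeta_i\bar\zeta_j$, $i\neq j$, are orthonormal. Therefore
\begin{equation}\label{eq:phases}
\sum_{i\neq j}t_it_j\,q_{ij}\ \leq\ \E\,\norm{\Phi(xx^*)}^2\ \leq\ \Big(\sum_jw_jt_j\Big)^2.
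\end{equation}
If $w_1\leq\frac12$, we take all $t_j=1$ and obtain $\sum_{i,j}q_{ij}\leq1+\sum_iw_i^2\leq1+w_1\leq\frac32$.

If $w_1>\frac12$, we take $t_1=1-w_1$ and $t_j=w_1$ for $j\geq2$. Then $t_it_j\geq w_1(1-w_1)$ for $i\neq j$, and \eqref{eq:phases} gives $\sum_{i\neq j}q_{ij}\leq4w_1(1-w_1)$. Hence
\[
\sum_{i,j}q_{ij}\ \leq\ 4w_1(1-w_1)+w_1^2+(1-w_1)^2\ =\ 1+2w_1(1-w_1)\ \leq\ \frac32.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:HS}
Every operator $\Delta$ on $\cH$ satisfies $\norm{\Delta}_2\leq(3/2)^{(K-1)/2}\norm{\Delta}_\to$. Consequently,
\[
R(d_1,\dots,d_K)\ \leq\ (3/2)^{(K-1)/2}\sqrt D.
\]
\end{proposition}

\begin{proof}
For $K=1$ the first claim reads $\norm{\Delta}_2\leq\norm{\Delta}_1$. For $K\geq2$ take $\omega$ from Lemma~\ref{lem:omega}. By induction,
\[
\norm{\Phi_\Delta(xx^*)}_2\ \leq\ (3/2)^{(K-2)/2}\scp{x,\omega x}.
\]
Since $\norm{\Delta}_2^2=\sum_{i,j}\norm{\Phi_\Delta(e_ie_j^*)}_2^2$, Lemma~\ref{lem:step} completes the induction. The second claim follows from $\norm{\Delta}_1\leq\sqrt D\norm{\Delta}_2$ and \eqref{eq:oneway}.
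\end{proof}

\subsection{Exponential lower bounds}

We combine many copies of a small system using random signs. For qubits this construction is close to the one of Aubrun and Szarek \cite{AS06}. Below, $\tau$ denotes the normalized trace, so that $\tau(I)=1$.

\begin{lemma}\label{lem:random}
Let $W_1,W_2,W_3,\Omega$ be nonzero Hermitian operators on a system of one or more parties, such that
\begin{equation}\label{eq:block}
\Big(\sum_{k=1}^3\scp{x,W_kx}^2\Big)^{1/2}\ \leq\ \scp{x,\Omega x}
\end{equation}
for all product vectors $x$. Put
\[
Q=W_1^2+W_2^2+W_3^2,\qquad\eta=\frac{\tau(Q)^3}{\tau(Q^2)\,\tau(\Omega)^2}.
\]
Then, on $m$ copies of this system held by disjoint sets of parties, there is a Hermitian $\Delta\neq0$ with a majorant $U$ such that
\[
\norm{\Delta}_1\ \geq\ \frac{\gamma_0\,\eta^{m/2}}{\sqrt{m\log(2m)}}\ U(I,\dots,I).
\]
Here $\gamma_0>0$ is an absolute constant.
\end{lemma}

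\begin{proof}
For $\alpha\in\{1,2,3\}^m$ let $W_\alpha=W_{\alpha_1}\otimes\dots\otimes W_{\alpha_m}$. Put $\Delta=\sum_\alpha\varepsilon_\alpha W_\alpha$, with independent uniform signs $\varepsilon_\alpha$. Let $\sigma$ be the maximum of $|(\varepsilon,v_1\otimes\dots\otimes v_m)|$ over unit vectors $v_j\in\R^3$. By \eqref{eq:block}, the multilinear function
\[
U(E_1,E_2,\dots)\ =\ \sigma\,\tr\big(\Omega^{\otimes m}(E_1\otimes E_2\otimes\cdots)\big)
\]
is nonnegative and is a majorant of $\Delta$. We have $\norm{\Delta}_1/U(I,\dots,I)=\tau(|\Delta|)/(\sigma\,\tau(\Omega)^m)$.

To estimate $\sigma$, take a $\frac1{2m}$-net of the unit sphere of $\R^3$ with at most $(1+4m)^3$ points. Replacing the $v_j$ by points of the net one at a time shows that $\sigma$ is at most twice the maximum over the net. Each value in this maximum is a sum of independent signs whose coefficient vector has norm one. The subgaussian maximal inequality gives
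\[
\E\,\sigma\ \leq\ 2\sqrt{2\log\big(2(1+4m)^{3m}\big)}.
\]

Next, $\sum_\alpha W_\alpha^2=Q^{\otimes m}$, so $\E\,\tau(\Delta^2)=\tau(Q)^m$. By the Cauchy--Schwarz inequality, $\tau(W_\alpha W_\beta W_\alpha W_\beta)\leq\tau(W_\alpha^2W_\beta^2)$, and hence $\E\,\tau(\Delta^4)\leq3\,\tau(Q^2)^m$. H\"older's inequality now yields
\[
\E\,\tau(|\Delta|)\ \geq\ \frac{(\E\,\tau(\Delta^2))^{3/2}}{(\E\,\tau(\Delta^4))^{1/2}}\ \geq\ \frac1{\sqrt3}\Big(\frac{\tau(Q)^3}{\tau(Q^2)}\Big)^{m/2}.
\]
Some choice of signs satisfies $\tau(|\Delta|)/\sigma\geq\E\,\tau(|\Delta|)/\E\,\sigma$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:HS}, and $R_K(d)\geq\frac12d^{K/2}$ is Corollary~\ref{cor:lower}.

For qubits, let $W_1,W_2,W_3$ be the Pauli matrices and $\Omega=I$. Then \eqref{eq:block} holds and $\eta=3$. Lemmas~\ref{lem:random} and \ref{lem:majorant} with $m=K$ give the stated bound on $R_K(2)$.

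For general $d$ we use a system of two parties. Let $F$ be the flip on $\C^d\otimes\C^d$, and let $Z$ be the diagonal matrix of all $d$th roots of unity. For $j,k\in\{0,1\}$ put $G_{jk}=(Z^{-k}\otimes Z^j)F$. These operators are unitary, $G_{jk}^*=G_{kj}$, and
\[
\scp{x\otimes y,\,G_{jk}(x\otimes y)}\ =\ v_j\bar v_k,\qquad\text{where }v_j=\scp{y,Z^jx}.
\]
Set
\[
W_1=G_{01}+G_{10},\quad W_2=i(G_{01}-G_{10}),\quad W_3=G_{00}-G_{11},\quad\Omega=G_{00}+G_{11}.
\]
Both sides of \eqref{eq:block} then equal $|v_0|^2+|v_1|^2$. With $Y=G_{11}G_{00}=Z^{-1}\otimes Z$ we have $Q=6I-Y-Y^*$. Since $\tau(Y)=0$, we get
\[
\tau(Q)=6,\qquad\tau(Q^2)=38+2\re\tau(Y^2)\leq40,\qquad\tau(\Omega)=2/d.
\]
Thus $\eta\geq\frac{27}{20}d^2$.

If $K=2m$, we use the operator $\Delta$ from Lemma~\ref{lem:random}. If $K=2m+3$ with $m\geq1$, we tensor it with the tripartite operator from the proof of Corollary~\ref{cor:lower} and multiply the two majorants. In both cases Lemma~\ref{lem:majorant} gives
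\[
R_K(d)\ \geq\ \frac{\gamma_0\,(27/20)^{m/2}}{2\sqrt{m\log(2m)}}\ d^{K/2}.
\]
As $27/20>4/3$, this is at least $\gamma(4/3)^{K/4}d^{K/2}$ for a suitable absolute constant $\gamma>0$. The remaining case $K=3$ is covered by Corollary~\ref{cor:lower}.
\end{proof}

\section{Three parties with arbitrary local dimensions}\label{sec:three}

We denote the row legs of an operator on $\C^a\otimes\C^b\otimes\C^c$ by $A,B,C$ and its column legs by $A',B',C'$. Sets of legs are written as words, so that $\norm{T}_{A'B}$ stands for $\norm{T}_{\{A',B\}}$.

\subsection{A bipartite estimate}

The first lemma will be applied after the party of dimension $b$ has measured.

\begin{lemma}\label{lem:bip}
Let $\Gamma$ be an operator on $\C^a\otimes\C^c$, and let the party of dimension $a$ measure first. Then
\[
\max\big\{\norm{\Gamma}_A^*,\ \norm{\Gamma}_{A'}^*\big\}\ \leq\ 2\sqrt c\ \norm{\Gamma}_\to.
\]
\end{lemma}

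\begin{proof}
Take $\omega$ from Lemma~\ref{lem:omega}. All three norms are invariant under a unitary change of basis in $\C^a$, so we may assume that $\omega$ is diagonal with entries $w_j$. Let $\Gamma_{ij}=\Phi_\Gamma(e_je_i^*)$ be the $c\times c$ blocks of $\Gamma$. By \eqref{eq:omega}, $\Gamma_{ij}=0$ if $w_iw_j=0$, and we discard the indices with $w_j=0$.

For a unitary $u$ on $\C^c$ and any $x\in\C^a$, \eqref{eq:omega} gives
\[
\Big|\sum_jx_j\tr(u\Gamma_{ij})\Big|\ \leq\ \norm{\Phi_\Gamma(xe_i^*)}_1\ \leq\ 2\sqrt{w_i}\,\Big(\sum_jw_j|x_j|^2\Big)^{1/2}.
\]
Hence $\sum_j|\tr(u\Gamma_{ij})|^2/w_j\leq4w_i$. The Haar average of $|\tr(uX)|^2$ equals $\norm{X}_2^2/c$. Averaging over $u$ and summing over $i$, we obtain
\[
\sum_{i,j}\frac{\norm{\Gamma_{ij}}_2^2}{w_j}\ \leq\ 4c\,\tr\omega.
\]
The trace norm of a matrix is at most the sum of the Euclidean norms of its rows. By the Cauchy--Schwarz inequality,
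\[
\norm{\Gamma}_{A'}^*\ \leq\ \sum_j\Big(\sum_i\norm{\Gamma_{ij}}_2^2\Big)^{1/2}\ \leq\ (\tr\omega)^{1/2}(4c\,\tr\omega)^{1/2}\ =\ 2\sqrt c\ \norm{\Gamma}_\to.
\]
Exchanging the roles of $i$ and $j$ gives the bound on $\norm{\Gamma}_A^*$.
\end{proof}

\subsection{Decomposition of a contraction}

Truncating the singular values of one flattening may increase the norms of other flattenings. The next lemma controls this effect.

\begin{lemma}\label{lem:trunc}
Let $X,Y$ be two legs of a tensor $T$, and suppose that $\norm{T}_X\leq\theta$ with $\theta>0$. Let $\Pi$ be the orthogonal projector, acting on the legs $X,Y$, onto the span of those left singular vectors of the $XY$-flattening of $T$ whose singular values exceed $\theta$. Let $\widetilde T$ be any tensor of the same format with $\Pi\widetilde T=\widetilde T$. Then, for every set $H$ of legs containing neither $X$ nor $Y$,
\[
\norm{\widetilde T}_{H\cup\{Y\}}\ \leq\ \norm{\widetilde T}_H.
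\]
\end{lemma}

\begin{proof}
We regard $T$ and $\widetilde T$ as matrices with rows $XY$. If $T=\sum_js_ju_jv_j^*$ is a singular value decomposition, then $\Pi=TW$, where $W=\sum_{s_j>\theta}s_j^{-1}v_ju_j^*$. Thus $\widetilde T=TW\widetilde T$ and $\norm{W}_\infty\leq1/\theta$.

Let $x,y,h$ be indices for $X,Y,H$, and let $z$ be an index for all the other legs. For unit tensors $\alpha=(\alpha_{xz})$ and $\beta=(\beta_{yh})$ we get
\[
(\widetilde T,\alpha\otimes\beta)\ =\ \sum_{p,q}W_{pq}\sum_{y,z}P_{p,yz}\,P'_{q,yz},
\]
where
\[
P_{p,yz}=\sum_x\alpha_{xz}\,T_{xy,p},\qquad P'_{q,yz}=\sum_h\beta_{yh}\,\widetilde T_{q,zh}.
\]
For each fixed $z$, the entries of $P$ arise by applying the $X$-flattening of $T$ to the vector $(\alpha_{xz})_x$. Hence $\norm{P}_2\leq\norm{T}_X\leq\theta$. In the same way, fixing $y$, we find $\norm{P'}_2\leq\norm{\widetilde T}_H$. Therefore
\[
|(\widetilde T,\alpha\otimes\beta)|\ \leq\ \norm{W}_\infty\norm{P}_2\norm{P'}_2\ \leq\ \norm{\widetilde T}_H.\qedhere
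\]
\end{proof}

\begin{proposition}\label{prop:decomp}
Let $a\geq b\geq c$ and $\theta=\sqrt{bc}$. Every operator $M$ on $\C^a\otimes\C^b\otimes\C^c$ with $\norm{M}_\infty\leq1$ can be written as $M=M_1+M_2+M_3$, where
\begin{enumerate}
\item $\norm{M_1}_{\{A'\}\cup J}\leq2\theta$ for all $J\subseteq\{B,B'\}$;
\item $\norm{M_2}_{\{A\}\cup J}\leq\theta$ for all $J\subseteq\{B,B'\}$;
\item $\norm{M_3}_{\{C\}\cup J}\leq a$ for all $J\subseteq\{A,A',B,B'\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:flat} gives
\begin{align}
&\norm{M}_A,\ \ \norm{M}_{A'},\ \ \norm{M}_{A'B'},\ \ \norm{M}_{A'BB'}\ \leq\ \theta,\label{eq:small}\\
&\norm{M}_C,\ \ \norm{M}_{CA'B},\ \ \norm{M}_{CAB'},\ \ \norm{M}_{CAA'BB'}\ \leq\ a.\label{eq:large}
\end{align}
Indeed, the squares of the norms in \eqref{eq:small} are at most $bc$, $bc$, $c$, $bc$, and those in \eqref{eq:large} are at most $ab$, $a^2$, $b^2$, $ab$.

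Let $\Pi$ be the projector of Lemma~\ref{lem:trunc} for $T=M$ and $(X,Y)=(A',B)$, and put $N=\Pi M$. Since $\Pi$ does not act on $A$, we have $\norm{N}_A\leq\theta$. So we may take the projector $\Pi'$ of Lemma~\ref{lem:trunc} for $T=N$ and $(X,Y)=(A,B')$. Define
\[
M_1=M-N,\qquad M_2=N-\Pi'N,\qquad M_3=\Pi'N.
\]
The two projectors act on disjoint legs and therefore commute. Hence $\Pi$ fixes $N$, $M_2$ and $M_3$, while $\Pi'$ fixes $M_3$.

(1) The tensor $M_1$ keeps the singular values at most $\theta$ of the $A'B$-flattening of $M$, so $\norm{M_1}_{A'B}\leq\theta$. Such a truncation can be performed by a projector on the legs $A'B$, and also by a projector on the complementary legs. The first description gives $\norm{M_1}_{A'BB'}\leq\norm{M}_{A'BB'}\leq\theta$. The second gives $\norm{M_1}_{A'}\leq\norm{M}_{A'}\leq\theta$. For the last flattening, Lemma~\ref{lem:trunc} with $H=ACC'$ yields
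\[
\norm{N}_{A'B'}\ =\ \norm{N}_{ABCC'}\ \leq\ \norm{N}_{ACC'}\ \leq\ \norm{M}_{ACC'}\ =\ \norm{M}_{A'BB'}\ \leq\ \theta.
\]
Thus $\norm{M_1}_{A'B'}\leq\norm{M}_{A'B'}+\norm{N}_{A'B'}\leq2\theta$.

(2) In the same way, $M_2$ is a truncation of the $AB'$-flattening of $N$. So $\norm{M_2}_{AB'}\leq\theta$ and $\norm{M_2}_A\leq\norm{N}_A\leq\theta$. Since $\Pi M_2=M_2$, Lemma~\ref{lem:trunc} lets us add the leg $B$ to each of these two sets without increasing the norm.

(3) Let $G$ be a set of legs containing exactly one of $C,C'$. Suppose that $G$ contains exactly one of $A',B$. After passing to the complement if necessary, we have $B\in G$ and $A'\notin G$. By Lemma~\ref{lem:trunc} for $\Pi$, removing $B$ from $G$ does not decrease $\norm{M_3}_G$. We treat the pair $A,B'$ likewise, using $\Pi'$ and removing $B'$.

We may thus assume that $G$ splits neither $\{A',B\}$ nor $\{A,B'\}$, and that it still contains exactly one of $C,C'$. Each of the two projectors then acts on one side of the flattening, so $\norm{M_3}_G\leq\norm{M}_G$. Up to complement, $G$ is one of the four sets in \eqref{eq:large}. Hence $\norm{M_3}_G\leq a$.
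\end{proof}

\subsection{The data hiding ratio}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Corollary~\ref{cor:lower} gives $R(a,b,c)\geq\frac12c\sqrt b$. Merging the last two parties enlarges the class of LOCC measurements, so the same corollary gives $R(a,b,c)\geq R(a,bc)\geq\frac12\min\{a,bc\}$. The average of these two inequalities is the lower bound.

For the upper bound let $\Delta$ be Hermitian, and choose $M$ with $\norm{M}_\infty\leq1$ and $(M,\Delta)=\norm{\Delta}_1$.

Assume first that $a>bc$, and let the parties measure in the order $B,C,A$. If $A\in G$ and $A'\notin G$, Lemma~\ref{lem:flat} gives $\norm{M}_G^2\leq r'(G)\,r(G^c)\leq(bc)^2$. We apply Proposition~\ref{prop:khintchine} with $L=\{A\}$, $L'=\{A'\}$ and $k=4$, and then \eqref{eq:gauss} twice. This gives
\[
\norm{\Delta}_1\ \leq\ 900\,bc\cdot4\,\norm{\Delta}_\to,
\]
and the claim follows from \eqref{eq:oneway}.

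Assume now that $a\leq bc$, and let the parties measure in the order $B,A,C$. Write $M=M_1+M_2+M_3$ as in Proposition~\ref{prop:decomp}. Let $\Gamma$ be the random operator on $\C^a\otimes\C^c$ obtained by contracting the legs $B,B'$ of $\Delta$ with independent standard real Gaussian vectors. By \eqref{eq:gauss}, $\E\norm{\Gamma}_\to\leq2\norm{\Delta}_\to$.

We apply Proposition~\ref{prop:khintchine} with $k=2$, taking $L=\{A'\}$ for $M_1$ and $L=\{A\}$ for $M_2$. Together with Lemma~\ref{lem:bip}, this gives
\begin{align*}
|(M_1,\Delta)|\ &\leq\ 60\cdot2\theta\cdot\E\norm{\Gamma}_{A'}^*\ \leq\ 480\,c\sqrt b\ \norm{\Delta}_\to,\\
|(M_2,\Delta)|\ &\leq\ 60\cdot\theta\cdot\E\norm{\Gamma}_{A}^*\ \leq\ 240\,c\sqrt b\ \norm{\Delta}_\to.
\end{align*}
For $M_3$ we take $L=\{C\}$, $L'=\{C'\}$ and $k=4$, and use \eqref{eq:gauss} twice:
\[
|(M_3,\Delta)|\ \leq\ 900\,a\cdot4\,\norm{\Delta}_\to.
\]
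Adding the three estimates and using \eqref{eq:oneway}, we conclude that
\[
\norm{\Delta}_1\ \leq\ \big(3600\,a+720\,c\sqrt b\big)\norm{\Delta}_{\LOCC}.\qedhere
\]
\end{proof}

\section{Open questions and further directions}\label{sec:open}

For $d_1\geq\dots\geq d_K$, Corollary~\ref{cor:lower} and Proposition~\ref{prop:HS} give
\[
\tfrac12\sqrt{D\,d_K/d_1}\ \leq\ R(d_1,\dots,d_K)\ \leq\ (3/2)^{(K-1)/2}\sqrt D.
\]
For fixed $K$ this determines the order of $R$ when the local dimensions are comparable. By Theorem~\ref{thm:three}, neither side is sharp in general.

\begin{problem}
For $K\geq4$, determine $R(d_1,\dots,d_K)$ for all local dimensions, up to factors depending only on $K$.
\end{problem}

Theorem~\ref{thm:main} shows that $R_K(2)^{2/K}$ tends to $3$. For $d\geq3$ it confines the limit points of $R_K(d)^{2/K}$ to the interval $[2d/\sqrt3,\,3d/2]$.

\begin{problem}
Find the exact exponential growth rate of $R_K(d)$ in $K$ for $d\geq3$.
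\end{problem}

\appendix
\section{The Khintchine inequality for tensors}

We prove Proposition~\ref{prop:khintchine}. The argument uses the truncation method of Haagerup and Musat \cite{HM07}, and it estimates Wick pairings by operator norms in the manner of Buchholz \cite{Buc01}.

Call a tensor $M$ \emph{admissible} if $\norm{M}_{L\cup J}\leq1$ for all $J\subseteq\{1,\dots,k\}$. Fix $\Delta$, and let $\mu<\infty$ be the maximum of $|(M,\Delta)|$ over admissible $M$. Put $\lambda=2\cdot15^{k/2}$. We have to show that $\mu\leq2\lambda\,\E\norm{\Delta(g)}_1$.

Let $M$ be admissible and $X=M(g)$. Let $Z$ be the part of the singular value decomposition of $X$ with singular values larger than $\lambda$. Then
\[
\norm{X-Z}_\infty\leq\lambda,\qquad Z^*Z\leq\lambda^{-2}(X^*X)^2.
\]
We have $M=\E[g_1\otimes\dots\otimes g_k\otimes X]$. Setting $M'=\E[g_1\otimes\dots\otimes g_k\otimes Z]$, we obtain
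\begin{equation}\label{eq:app}
|(M-M',\Delta)|\ =\ |\E\,(X-Z,\Delta(g))|\ \leq\ \lambda\,\E\norm{\Delta(g)}_1.
\end{equation}

We claim that $2M'$ is admissible. Fix $J$, and let $\alpha,\beta$ be unit tensors with legs $L\cup J$ and $(L\cup J)^c$. Contracting their numbered legs with the corresponding $g_i$ gives random vectors $\alpha(g)$ and $\beta(g)$, and $\E|\alpha(g)|^2=1$. By the Cauchy--Schwarz inequality,
\[
|(M',\alpha\otimes\beta)|^2\ =\ \big|\E\,\alpha(g)^{\mathsf T}Z\beta(g)\big|^2\ \leq\ \E\,|Z\beta(g)|^2\ \leq\ \lambda^{-2}\,\E\big[\beta(g)^*X^*XX^*X\beta(g)\big].
\]
In the last expectation each $g_i$ occurs four or six times, and at most once in each of the six factors. Wick's formula expresses it as a sum of at most $15^k$ terms. Each term is a full contraction of the tensors $\bar\beta,\bar M,M,\bar M,M,\beta$ in which no tensor is contracted with itself.

We evaluate such a term from right to left, starting with the unit vector $\beta$. Each copy of $M$ or $\bar M$ acts as a linear map from its legs joined to tensors on its right to its legs joined to tensors on its left, tensored with the identity on the legs that bypass it. The groups $L$ and $L'$ lie on opposite sides of this flattening, so the map has norm at most one. The last step is the pairing with the unit tensor $\bar\beta$. Thus every term has modulus at most one. It follows that $\norm{M'}_{L\cup J}\leq15^{k/2}/\lambda=\frac12$, as claimed.

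Consequently $|(M',\Delta)|\leq\mu/2$. Together with \eqref{eq:app}, this gives $\mu\leq\lambda\,\E\norm{\Delta(g)}_1+\mu/2$, which proves the proposition. \qed

\end{document}
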